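\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Prot}{\mathcal{P}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Ack}{\textsc{Ackermann}}
\newcommand{\ParL}{\oplus\mathsf{L}}
\newcommand{\inc}[1]{#1{+}{+}}
\newcommand{\dec}[1]{#1{-}{-}}
\newcommand{\lp}[1]{\mathbf{loop}\,\{#1\}}

\title{Bounding the cut-off in parameterized rendez-vous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks in which a leader and arbitrarily many identical finite-state processes communicate by rendez-vous. The cut-off problem asks whether every large enough network can bring all its participants to their final states. Horn and Sangnier proved it decidable, without an upper bound on its complexity. We show that it is \Ack-complete, and that it lies at level $d-1$ of the fast-growing hierarchy for protocols with $d\ge4$ process states. This follows from an optimal bound on the network size from which the behavior becomes periodic: with $\ell$ leader states, its worst case is $F_{d-1}(\Theta(\ell))$. For $d\ge 6$, computing this size is complete for level $d-1$.
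\end{abstract}

\section{Introduction}

\textit{Rendez-vous networks and their cut-offs.} In the networks of German and Sistla \cite{GS}, any number of processes run one finite-state protocol and synchronize in pairs. There may also be a leader, with a protocol of its own. Call a number $n$ \emph{successful} if the network with $n$ processes has an execution that takes every participant to its final state. Horn and Sangnier \cite{HS} introduced the cut-off problem (C.O.P.), which asks whether all numbers from some point on are successful. Two questions come with it: how hard is it to decide, and how far away can that point be?

\smallskip
\noindent\textit{Earlier results.} The main theorem of \cite{HS} states that the C.O.P. is decidable. Its proof runs two semi-procedures in parallel, and bounds neither the running time nor the cut-off. The same paper reduces Petri net reachability to the C.O.P., which is therefore \Ack-hard by \cite{CO,Ler}. Balasubramanian, Esparza and Raskin \cite{BER} treated the three restricted cases. They obtained \textsc{P}-completeness without a leader, \textsc{NP}-completeness for symmetric protocols, and membership in \textsc{NC} under both restrictions. They give no upper bound for the general case.

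The closest general result is due to Guttenberg, Czerwi\'nski and Lasota \cite{GCL}. They decide semilinearity and related properties of reachability relations in Ackermannian time, using an approximation computed at level $2d+4$ of the fast-growing hierarchy for $d$ counters. They do not discuss cut-offs, but we regard the bare membership of the C.O.P. in \Ack{} as implicit in their work.

\smallskip
\noindent\textit{Fixing the number of process states.} The process states of a protocol behave like the counters of a vector addition system with states (VASS), so their number $d$ is the natural parameter. Reachability with $d$ counters was placed in $\FF_{d+4}$ by Leroux and Schmitz \cite{LS}, in $\FF_d$ by Fu, Yang and Zheng \cite{FYZ}, and in $\FF_{d-2}$, for $d\ge5$, in a recent preprint of Wang and Tan \cite{WT}. These bounds concern the existence of one run. They do not apply directly to a question about all network sizes.

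\smallskip
\noindent\textit{Our contributions.} The set of successful numbers is ultimately periodic, as are all unary Petri net languages \cite{HJ}. We study the \emph{threshold} from which it is periodic. When a cut-off exists, the threshold is the least one. For protocols with $d$ process states and $\ell$ leader states we prove the following.
\begin{enumerate}
\item For each $d\ge4$, the largest possible threshold is $F_{d-1}(\Theta(\ell))$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The upper and lower bounds differ only by a constant factor in the argument.
\item The C.O.P. is \Ack-complete, and is in $\FF_{d-1}$ for each $d\ge4$ (Theorem~\ref{thm:cop}). The single place C.O.P. of \cite{HS} is also \Ack-complete, and is in $\FF_d$ for nets with $d\ge3$ places (Corollary~\ref{cor:petri}).
\item For each $d\ge6$, deciding whether the threshold is even is $\FF_{d-1}$-complete, and so is deciding whether two protocols have the same successful numbers (Theorem~\ref{thm:complete}).
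\item For symmetric protocols without a leader, the C.O.P. is $\ParL$-complete (Theorem~\ref{thm:parity}). Here we assume, as in \cite{HS}, that useless states have been removed.
\end{enumerate}
All four cases of the C.O.P. thus have matching bounds (Table~\ref{tab}). We do not determine the exact level of the C.O.P. itself for fixed $d$; the conclusion describes the remaining gap.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|}
\hline
 & Asymmetric & Symmetric\\ \hline\hline
With a leader & \Ack-complete (Theorem~\ref{thm:cop}) & \textsc{NP}-complete \cite{BER}\\ \hline
Without a leader & \textsc{P}-complete \cite{BER} & $\ParL$-complete (Theorem~\ref{thm:parity})\\ \hline
\end{tabular}
\caption{The complexity of the C.O.P.}\label{tab}
\end{table}

Our upper bound adapts the decomposition of Mayr, Kosaraju and Lambert \cite{Mayr,Kos,Lam}. We use the dimension argument of \cite{LS} and the treatment of dimension two from \cite{FYZ}. We let one given run guide the decomposition, and show that the outcome captures the whole residue class of that run, with a bounded modulus. The lower bounds use the weak computations of Mayr and Meyer \cite{MM} and a zero-test gadget from \cite{CLLLM,Las}. The closest precedent for item~3 is the inclusion problem for downward closures of VASS languages, shown to be $\FF_d$-hard and in $\FF_{d+4}$ in \cite{LS}, following Zetzsche \cite{Zet}.

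\section{Networks, cut-offs and counters}

We write $[i,j]$ for the set of integers between $i$ and $j$. Multisets over a finite set $Q$ are vectors in $\nat^Q$, and we identify $q\in Q$ with its unit vector.

\subsection{Rendez-vous protocols}

\begin{definition}[\cite{HS}]
A \emph{protocol} $\Prot$ consists of disjoint finite sets $Q_P$ of process states and $Q_L$ of leader states, initial and final states $q_i,q_f\in Q_P$ and $q_i^L,q_f^L\in Q_L$, and a finite set of edges. An edge has the form $(q,?a,q')$ or $(q,!a,q')$, where $a$ is a letter and $q,q'$ are both in $Q_P$ or both in $Q_L$.
\end{definition}

We put $d=|Q_P|$ and $\ell=|Q_L|$. A \emph{configuration} is a multiset over $Q_P\cup Q_L$ with exactly one element in $Q_L$. If $(q_1,?a,q_1')$ and $(q_2,!a,q_2')$ are edges and $q_1+q_2\le C$, then $C\to C-q_1-q_2+q_1'+q_2'$. The set of successful numbers is
\[
S(\Prot)=\{n\in\nat \mid q_i^L+n\cdot q_i\to^* q_f^L+n\cdot q_f\}.
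\]

\subsection{Cut-offs and thresholds}

A \emph{cut-off} is a number $B$ such that every $n\ge B$ is successful. The \textbf{C.O.P.} is the following problem.
\begin{itemize}
\item \textbf{Input:} A protocol $\Prot$;
\item \textbf{Output:} Does $\Prot$ have a cut-off?
\end{itemize}

A set $S\subseteq\nat$ has \emph{period $\pi\ge1$ from $B$ on} if $n\in S\Leftrightarrow n+\pi\in S$ for all $n\ge B$. The \emph{threshold} $\theta(\Prot)$ is the least $B$ from which $S(\Prot)$ has some period. A period that is valid from some point on is already valid from $\theta(\Prot)$ on: add to $n$ a large multiple of a period valid from $\theta(\Prot)$ on. If $\Prot$ has a cut-off, then $\theta(\Prot)$ is the least cut-off. If $S(\Prot)$ is finite and nonempty, then $\theta(\Prot)=1+\max S(\Prot)$.

\begin{example}
Let $(q_i,?a,q_f)$ be the only process edge. Let the leader have two cycles through $q_i^L=q_f^L$, of lengths $2$ and $3$, with all edges labeled $!a$. Every number except $1$ is successful, so the threshold and the least cut-off are $2$. Without the second cycle, the successful numbers are the even ones. The threshold is then $0$ and there is no cut-off.
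\end{example}

\subsection{Vector addition systems with states}

A \emph{VASS} $G$ with $d$ counters is a finite directed graph whose edges are labeled by vectors of $\mathbb{Z}^d$. The \emph{effect} $\Delta(w)$ of a path, or of a word of labels, is the sum of its labels. We say that $w$ is \emph{executable from $x\in\nat^d$ on counter $i$} if $x(i)+\Delta(w')(i)\ge0$ for every prefix $w'$ of $w$. A path from $p$ to $q$ that is executable from $x$ on all counters is a \emph{run} from $p(x)$ to $q(y)$, where $y=x+\Delta(w)$. We write $p(x)\to^*q(y)$ if such a run exists.

A \emph{cycle} is any closed path. The \emph{dimension} $\dim G$ is that of the rational vector space spanned by the effects of the cycles. A counter is \emph{fixed} in $G$ if every cycle has effect $0$ on it.

The \emph{Parikh vector} of a path counts how often each edge occurs, and $\Delta$ extends linearly to vectors indexed by edges. A \emph{flow from $p$ to $q$} is such a vector of natural numbers that satisfies Kirchhoff's equations for a path from $p$ to $q$. It is a \emph{circulation} if $p=q$. By Euler's theorem, in a strongly connected graph every flow from $p$ to $q$ that is positive on all edges is the Parikh vector of a path from $p$ to $q$.

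\subsection{Fast-growing functions}

Let $F_1(x)=2x$ and $F_{k+1}(x)=F_k^{x}(1)$, where exponents denote iteration. Thus $F_2(x)=2^x$, and $F_3$ is the tower function. These functions are increasing, and for $x\ge1$ we have
\begin{equation}\label{eq:F}
2x\le F_k(x)\le F_{k+1}(x),\qquad F_k^t(x)\le F_k^t(F_{k+1}(x))=F_{k+1}(x+t).
\end{equation}
For $k\ge3$, the class $\FF_k$ contains the problems decidable in time $F_k(g(m))$ on inputs of size $m$, where $g$ is a fixed iterate of $F_{k-1}$. Hardness refers to reductions running in such a time $g(m)$. The class \Ack{} is defined by the time bounds $F_{g(m)}(g(m))$ with $g$ primitive recursive, and by primitive recursive reductions. See \cite{Sch} for these classes and their equivalent definitions.

\section{Translating between protocols and VASS}

\subsection{From protocols to VASS}

A rendez-vous preserves the number of processes. This saves one dimension.

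\begin{lemma}\label{lem:tovass}
For every protocol $\Prot$ there is a VASS $V$ with $d$ counters, at most $3d^2\ell$ states, labels in $[-2,2]^d$ and $\dim V\le d-1$, such that $S(\Prot)=\{n\mid q_i^L(n\cdot q_i)\to^* q_f^L(n\cdot q_f)\}$.
\end{lemma}

\begin{proof}
The counters are the process states. The states of $V$ are the leader states and the pairs $(q,\beta)$, where $q\in Q_L$ and $\beta$ is a multiset of one or two process states. Consider a rendez-vous that takes the leader from $p$ to $q$ and replaces a multiset $\alpha$ of process states by $\beta$. If the leader does not take part, then $p=q$ is arbitrary. We add an edge labeled $-\alpha$ from $p$ to $(q,\beta)$, and an edge labeled $\beta$ from $(q,\beta)$ to $q$. The runs between leader states are then the executions of $\Prot$. As $\alpha$ and $\beta$ have the same size, the entries of the effect of any cycle sum to $0$.
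\end{proof}

\subsection{From VASS to protocols}

A \emph{unit VASS} is one whose labels are $0$ or plus or minus a unit vector. The \emph{height} of a run is the largest sum of the counters along it. Given an initial state $s_0$, the \emph{peak} is the supremum of the heights of the runs from $s_0(0)$. The first part of the next lemma is the reduction of \cite{HS}, except that processes are reused.

\begin{lemma}\label{lem:toprot}
Let $G$ be a unit VASS with $k\ge1$ counters and $m$ states, including $s_0$ and $s_1$. One can build protocols $\Prot_1$ and $\Prot_2$ with $m+1$ leader states such that:
\begin{enumerate}
\item $\Prot_1$ has $k+2$ process states, and $S(\Prot_1)$ is the set of $n\ge1$ for which $G$ has a run of height at most $n$ from $s_0(0)$ to $s_1(0)$;
\item $\Prot_2$ has $k+1$ process states, and $S(\Prot_2)$ is the set of $n\ge1$ that do not exceed the peak of $G$.
\end{enumerate}
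\end{lemma}

\begin{proof}
Both protocols have a process state for each counter $j$, and a reservoir $q_i$. They have the edges $(q_i,?\mathit{inc}_j,j)$ and $(j,?\mathit{dec}_j,q_i)$, and a loop $?\tau$ on every process state. The leader is a copy of $G$, started in $s_0$, in which increments, decrements and zero labels become $!\mathit{inc}_j$, $!\mathit{dec}_j$ and $!\tau$. With $n\ge1$ processes, it simulates exactly the runs of height at most $n$. It also has a new state $q_f^L$, whose only outgoing edge is a loop $!\mathit{end}$.

In $\Prot_1$, the state $q_f$ is new, and we add the edges $(s_1,!\tau,q_f^L)$ and $(q_i,?\mathit{end},q_f)$. Once the leader is in $q_f^L$, it can move the reservoir to $q_f$ but cannot empty a counter. This proves the first part.

In $\Prot_2$, the state $q_f$ is the first counter. We add $(s,!\tau,q_f^L)$ for every state $s$ of $G$, and $(j,?\mathit{end},q_f)$ for every counter $j$. Now $n\ge1$ is successful exactly when the simulation can empty the reservoir. This requires $n$ to be at most the peak. Conversely, if $n$ is at most the peak, follow a run of height at least $n$ up to the first moment at which the counters sum to $n$.
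\end{proof}

The protocol $\Prot_1$ has a cut-off if and only if $s_0(0)\to^*s_1(0)$. Every VASS reachability instance can be put in this form in exponential time, without new counters. Reachability is \Ack-hard \cite{CO,Ler}. It is $\FF_k$-hard with $2k+3$ counters for $k\ge3$ \cite{CJLLO}, and with $2k+1$ counters for $k\ge4$ \cite{WT}. These known bounds transfer as follows.

\begin{proposition}\label{prop:hard}
The C.O.P. is \Ack-hard. For $k\ge4$, it is $\FF_k$-hard for protocols with $2k+3$ process states.
\end{proposition}

\section{Bounding the threshold in the general case}\label{sec:upper}

Fix a VASS $V$ with $d$ counters, two states $p_0,p_1$ and four vectors $a,a',b,b'\in\nat^d$. We study the set
\[
S=\{n\in\nat\mid p_0(a+na')\to^*p_1(b+nb')\}.
\]
Let $N\ge2$ bound the number of states of $V$ and the absolute values of all entries of its labels and of the four vectors. Our aim is to find one $T$ for which every element of $S$ has the following property.

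\begin{definition}
A number $n$ is \emph{$T$-periodic} if $n<T$, or if there is $\pi\in[1,T]$ such that every $n'\ge T$ with $n'\equiv n \pmod \pi$ belongs to $S$ and has a witnessing run of length at most $Tn'$.
\end{definition}

This property is preserved when $T$ increases. The argument has a parameter $r_0\in\{0,2\}$. The choice $r_0=2$ gives the optimal bound for fixed $d$, and $r_0=0$ gives a bound that is uniform in $d$. We call a quantity \emph{elementary in $s$} if it is at most $F_2^\kappa(s)$ for a constant $\kappa$. This constant is absolute when $r_0=0$, and may depend on $d$ when $r_0=2$.

\subsection{Three tools}

We use two published results. The first is Pottier's bound on minimal solutions, applied to the homogeneous system $Az-ct=0$.

\begin{proposition}[\cite{Pot}]\label{prop:pottier}
Let $Az=c$ be a system of $m$ equations with integer coefficients. Suppose that the absolute values in each row of $(A\mid c)$ sum to at most $M$, and let $B=(1+M)^m$. Every solution over $\nat$ of $Az=0$ is a sum of such solutions with entries at most $B$. Every solution over $\nat$ of $Az=c$ is the sum of a solution with entries at most $B$ and of a solution over $\nat$ of $Az=0$.
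\end{proposition}

\begin{proposition}[{\cite[Theorem 3.3]{FYZ}}]\label{prop:flat}
Let $G$ be a VASS with $d$ counters and $\dim G\le2$, and suppose that $p(x)\to^*q(y)$. Then there is a path $\alpha_0\beta_1\alpha_1\cdots\beta_k\alpha_k$ from $p$ to $q$, in which the $\beta_j$ are cycles, such that some path in $\alpha_0\beta_1^+\alpha_1\cdots\beta_k^+\alpha_k$ is a run from $p(x)$ to $q(y)$. The length of $\alpha_0\beta_1\alpha_1\cdots\beta_k\alpha_k$ is bounded by a polynomial in the unary size of $G$, and this polynomial depends only on $d$.
\end{proposition}

The third tool is Rackoff's argument \cite{Rac}, in a form close to that of \cite{LS}.

\begin{lemma}\label{lem:rackoff}
For all $s\ge2$ and $B$ there is a number $H$, elementary in $s+d+B$, with the following property. Let $G$ be a strongly connected VASS with $d$ counters, at most $s$ states and labels in $[-s,s]^d$. Consider a run from $p(x)$ and a set $I$ of counters. Suppose that each $i\in I$ satisfies $x(i)\le B$ and is at least $H$ somewhere along the run. Then there is a cycle $u$ on $p$, of length at most $H$, that is executable from $x$ on $I$ and has effect at least $1$ on each counter of $I$.
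\end{lemma}

\begin{proof}
Let $C=B+1+s^2$ and $L_0=0$. For $k\ge1$, let $H_k=C+sL_{k-1}$ and $L_k=sH_k^k+L_{k-1}$. We prove the following claim by induction on $k=|I|$. If a path is executable on $I$ and brings each counter of $I$ to at least $H_k$ at some moment, then from the same state and values there is a path of length at most $L_k$ that is executable on $I$ and ends with all counters of $I$ at least $C$.

For $k=0$, take the empty path. Otherwise, consider the first moment at which some $i\in I$ is at least $H_k$. Before that moment, the state and the values on $I$ have at most $sH_k^k$ possibilities. Removing repetitions, we reach the same state and the same values on $I$ in at most $sH_k^k$ steps. Every other counter of $I$ is at least $H_k$ at that moment or later. The induction hypothesis for $I\setminus\{i\}$ therefore gives a continuation of length at most $L_{k-1}$. Along it, counter $i$ stays at least $H_k-sL_{k-1}=C$. This proves the claim.

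Take $H=L_d+s$, apply the claim, and return to $p$ by a simple path. This costs each counter less than $s^2$, so all counters of $I$ end above $B$.
\end{proof}

\subsection{Schemes and their equations}

\begin{definition}[Scheme]
A \emph{piece} is one of the following objects, built from labels of $V$:
\begin{itemize}
\item a \emph{word} $w$, which describes itself;
\item a \emph{loop} $w^+$, which describes $w,w^2,w^3,\dots$;
\item a \emph{component} $(G,p,q)$, where $G$ is a strongly connected VASS with $\dim G>r_0$, which describes the words labeling the paths from $p$ to $q$.
\end{itemize}
A \emph{scheme} $\xi$ is a finite sequence of pieces. It describes the concatenations of words described by its pieces.
\end{definition}

A word or a loop has size $1+|w|$, and the size of a component is its number of states and edges. The size $|\xi|$ is $N+d$ plus the sizes of the pieces. A \emph{run} of $\xi$ from $x$ to $y$ chooses a word for each piece, together with a path for each component, so that the concatenation is executable from $x$ and leads to $y$. The run is \emph{full} if it uses every edge of every component.

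\begin{lemma}\label{lem:split}
Let $G$ be a VASS with $m$ states and labels from $V$, and suppose that $p(x)\to^*q(y)$. Then there is a scheme, of size elementary in $m+N+d$, that has a full run from $x$ to $y$ and describes only words labeling paths of $G$ from $p$ to $q$. It has at most $m$ components, each of dimension at most $\dim G$.
\end{lemma}

\begin{proof}
Take a run, and keep only the states and edges that it uses. The run goes through the strongly connected components of this graph one after the other. It uses all the edges of each, and passes from one to the next by a single edge. These single edges become one-letter words, and the strongly connected components of dimension greater than $r_0$ become components of the scheme.

It remains to replace those of dimension at most $r_0$. If $r_0=2$, Proposition~\ref{prop:flat} replaces each by words and loops. If $r_0=0$, all their cycles have effect zero. Deleting cycles from the run then leaves a simple path that is still a run, and we use it as a word.
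\end{proof}

A \emph{scheme for $n$} is a scheme that describes only words labeling paths of $V$ from $p_0$ to $p_1$, together with a full run from $a+na'$ to $b+nb'$. By Lemma~\ref{lem:split}, every $n\in S$ has one.

To a scheme $\xi$ with $k$ pieces we attach a linear system over $\nat$. Its unknowns include a scalar $\nu$ and vectors $x_0,\dots,x_k$, subject to $x_0=a+\nu a'$ and $x_k=b+\nu b'$. Write $g(w)$ for the least vector from which $w$ is executable. The $j$-th piece contributes the following constraints.
\begin{itemize}
\item A word $w$ contributes $x_j=x_{j-1}+\Delta(w)$ and $x_{j-1}\ge g(w)$.
\item A loop $w^+$ contributes an unknown $t_j$, with $x_j=x_{j-1}+(t_j+1)\Delta(w)$, $x_{j-1}\ge g(w)$ and $x_{j-1}+t_j\Delta(w)\ge g(w)$.
\item A component $(G,p,q)$ contributes an unknown $\varphi_j(e)$ for each edge $e$. We require that $\mathbf 1+\varphi_j$ is a flow from $p$ to $q$, and that $x_j=x_{j-1}+\Delta(\mathbf 1+\varphi_j)$. Here $\mathbf 1$ is the all-ones vector.
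\end{itemize}
Slack unknowns turn the inequalities into equations. Every full run gives a solution. For words and loops the constraints are exact: they hold precisely when $w$, respectively $w^{t_j+1}$, is executable from $x_{j-1}$ and leads to $x_j$.

Let $s=|\xi|$. Let $B$ be given by Proposition~\ref{prop:pottier} for this system, and let $H$ be given by Lemma~\ref{lem:rackoff} for $s$ and $B$. Let $h$ be the sum of all solutions of the homogeneous system whose entries are at most $B$. Then $B$, $H$ and the entries of $h$ are elementary in $s$.

An unknown is \emph{bounded} if $h$ vanishes on it. By Proposition~\ref{prop:pottier}, a bounded unknown is $0$ in every homogeneous solution, and is at most $B$ in every solution.

\begin{definition}
In a scheme for $n$, a component is \emph{defective} if
\begin{itemize}
\item[(a)] the unknown of one of its edges is bounded, or
\item[(b)] some counter that is not fixed in it stays below $H$ while the given run is in this component.
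\end{itemize}
\end{definition}

\subsection{Removing a defective component}

\begin{lemma}\label{lem:refine}
Let $\xi$ be a scheme for $n$ with a defective component $(G,p,q)$. This component can be replaced by words, loops and components of dimension less than $\dim G$, in such a way that the result is a scheme for $n$ of size elementary in $|\xi|$.
\end{lemma}

\begin{proof}
Let the component be the $j$-th piece, and let $\rho$ be the part of the run inside it.

Suppose that (a) holds. Let $G'$ be obtained from $G$ by deleting the edges whose unknown is bounded. We claim that $\dim G'<\dim G$. Assume not, and let $\chi$ be the Parikh vector of a cycle through all edges of $G$. Then $\Delta(\chi)$ is a rational combination of effects of cycles of $G'$. So there are an integer $c\ge1$ and an integer combination $\eta$ of Parikh vectors of cycles of $G'$ such that $\Delta(c\chi-\eta)=0$. The vector $c\chi-\eta$ satisfies the homogeneous Kirchhoff equations, and it is positive on the deleted edges. On the other edges, $h$ is positive. Adding $c\chi-\eta$ to the $\varphi_j$-part of a large multiple of $h$ therefore gives a homogeneous solution over $\nat$ that is positive on a bounded unknown. This is a contradiction.

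The deleted edges occur at most $s(B+1)$ times in $\rho$, and between these occurrences $\rho$ is a run of $G'$. We turn each occurrence into a one-letter word, and apply Lemma~\ref{lem:split} to each of the runs of $G'$.

Suppose now that (b) holds for counter $i$. Let $G''$ have the states $(q',v)$, for $q'$ a state of $G$ and $v\in[0,H-1]$. For each edge from $q'$ to $q''$ with label $\delta$, it has an edge with the same label from $(q',v)$ to $(q'',v+\delta(i))$, whenever both states exist. Cycles of $G''$ project to cycles of $G$ that have effect $0$ on counter $i$. Since $i$ is not fixed in $G$, we get $\dim G''<\dim G$. The run $\rho$ lifts to $G''$ by recording the value of counter $i$ in the state. We apply Lemma~\ref{lem:split} to the lifted run.

In both cases the new pieces describe only words described by $(G,p,q)$. They also have a full run with the same endpoints as $\rho$.
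\end{proof}

We call this operation a \emph{refinement} of dimension $\dim G$.

\subsection{Pumping a whole residue class}

\begin{lemma}\label{lem:pump}
If a scheme $\xi$ for $n$ has no defective component, then $n$ is $T$-periodic for some $T$ elementary in $|\xi|$.
\end{lemma}

\begin{proof}
If $\nu$ is bounded, then $n\le B$ and we are done. So assume that $h(\nu)\ge1$, and put $K=sH+1$ and $\pi=Kh(\nu)$.

Let $z$ be the solution given by the full run. By Proposition~\ref{prop:pottier}, we can write $z=z^0+\sum_f\lambda_f f$. Here $z^0$ is a solution with entries at most $B$, and $f$ ranges over the homogeneous solutions with entries at most $B$. Put
\[
z'=z^0+\sum_f(\lambda_f\bmod\pi)\,f .
\]
This is a solution whose entries are elementary in $s$. It agrees with $z$ on the bounded unknowns, and $z'(\nu)\equiv n\pmod\pi$. For every $m$, the vector $z'+mKh$ is a solution in which $\nu$ has the value $z'(\nu)+m\pi$. We show that it comes from a run of $\xi$ as soon as $m$ exceeds an elementary bound. There is nothing to prove for words and loops.

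Let the $j$-th piece be a component $(G,p,q)$. Write $x,y,\varphi$ for the values of $x_{j-1},x_j,\varphi_j$ in $z'$, and $\hat x,\hat y,\psi$ for their values in $h$. Then $\psi$ is a circulation and $\hat y=\hat x+\Delta(\psi)$. In particular, $\hat x$ and $\hat y$ agree on the fixed counters. Since (a) fails, $\psi\ge\mathbf 1$.

Let $I$ be the set of non-fixed counters $i$ with $\hat x(i)=0$, and let $J$ be the set of those with $\hat y(i)=0$. On $I$, the vector $x$ agrees with the entry values of the given run, and these are at most $B$. Since (b) fails, Lemma~\ref{lem:rackoff} gives a cycle $u$ on $p$ that is executable from $x$ on $I$ and has effect at least $1$ on $I$. The same lemma, applied to the reversed run in the reversed VASS, gives a cycle $v$ on $q$ that has effect at most $-1$ on $J$ and is executable from $y-\Delta(v)$ on $J$. Both cycles have length at most $H$.

Subtract the Parikh vectors of $u$ and $v$ from $K\psi$. As $K>2H$, what remains is a circulation that is positive on all edges. It is therefore the Parikh vector of a cycle $w$ on $p$. Let $\sigma$ be a path from $p$ to $q$ with Parikh vector $\mathbf 1+\varphi$. The path
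\[
u^m\,w^m\,\sigma\,v^m
\]
leads from $x+mK\hat x$ to $y+mK\hat y$. Assume that $m\ge s\cdot\max(|u|,|v|,|w|,|\sigma|)$. We check that the path is executable on each counter $i$.

Suppose first that $i$ is fixed and $\hat x(i)=0$. Then counter $i$ starts with the same value as in the given run. All paths from $p$ to a given state have the same effect on $i$, because they can be closed into cycles by the same return path. The given run is full, so it visits every state of $G$. Hence the new path takes only values of counter $i$ that the given run takes, and these are nonnegative.

In all other cases, put $\alpha=K\hat x(i)+\Delta(u)(i)$ and $\gamma=K\hat y(i)-\Delta(v)(i)$. If $\hat x(i)\ge1$, then $\alpha\ge K-sH=1$. If $\hat x(i)=0$, then $i\in I$ and again $\alpha\ge1$. In the same way $\gamma\ge1$. Moreover $\Delta(w)(i)=\gamma-\alpha$. For $t\in[0,m]$, the value of counter $i$ is
\begin{align*}
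&x(i)+(m-t)K\hat x(i)+t\alpha &&\text{after } u^t,\\
&x(i)+(m-t)\alpha+t\gamma &&\text{after } u^mw^t,\\
&y(i)+(m-t)K\hat y(i)+t\gamma &&\text{before the last $t$ copies of } v.
\end{align*}
The second line is at least $m$, so $w^m\sigma$ is executable on $i$. If $\hat x(i)\ge1$, the first line is at least $m$, so $u^m$ is executable on $i$. If $\hat x(i)=0$, then $u^m$ is executable on $i$ because $i\in I$. Likewise $v^m$ is executable on $i$, either because the third line is at least $m$ or because $i\in J$.

Thus there is an elementary $m_0$ such that $z'(\nu)+m\pi\in S$ for all $m\ge m_0$. The length of the run that we built is at most $m+1$ times an elementary quantity. Any sufficiently large elementary $T\ge\max(\pi,\,z'(\nu)+m_0\pi)$ is therefore suitable.
\end{proof}

\subsection{Computing the bound}

\begin{proposition}\label{prop:main}
Suppose that $\dim V\le r$, where $1\le r\le d$. Every $n\in S$ is $T$-periodic for each of the following values of $T$:
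\begin{enumerate}
\item $T=F_r(cN)$, provided that $r\ge3$, where $c$ depends only on $d$;
\item $T=F_{r+2}(c\,4^r(N+d))$, where $c$ is an absolute constant.
\end{enumerate}
For either value, $S$ has period $T!$ from $T$ on.
\end{proposition}

\begin{proof}
We take $r_0=2$ for the first part and $r_0=0$ for the second. Choose $\kappa\ge1$ such that $e=F_2^\kappa$ bounds the elementary functions of Lemmas~\ref{lem:split}, \ref{lem:refine} and~\ref{lem:pump}, with $e(N+d)$ bounding the size of the scheme that Lemma~\ref{lem:split} gives for $V$. For $j\ge r_0$, put $k_j=j+2-r_0$ and $\kappa_j=4^j\kappa$. We prove by induction on $j$ that, if $\xi'$ is obtained from $\xi$ by refinements of dimension at most $j$, then
\begin{equation}\label{eq:ind}
e(|\xi'|)\le F_{k_j}^{\kappa_j}(|\xi|).
\end{equation}
For $j=r_0$ there is no such refinement, and (\ref{eq:ind}) is clear. Let $j>r_0$, and suppose that $\xi$ has at most $m$ components of dimension $j$. The refinements create no new component of that dimension, so at most $m$ of them have dimension $j$. These cut the sequence into at most $m+1$ phases made of refinements of smaller dimension. Each phase is followed by one application of $e$, which accounts either for the next refinement or for the left-hand side of (\ref{eq:ind}). The induction hypothesis gives
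\begin{equation}\label{eq:phases}
e(|\xi'|)\le F_{k_j-1}^{\kappa_{j-1}(m+1)}(|\xi|).
\end{equation}
We can take $m=s=|\xi|$. By (\ref{eq:F}), the right-hand side is then at most $F_{k_j}(3\kappa_{j-1}s)\le F_{k_j}^{3\kappa_{j-1}+1}(s)$. This proves (\ref{eq:ind}).

Now let $n\in S$. Lemma~\ref{lem:split} gives a scheme $\xi$ for $n$ of size at most $e(N+d)$. It has at most $N$ components, all of dimension at most $r$. We refine it as long as it has a defective component. This terminates, since each step replaces one dimension by finitely many smaller ones. Let $\xi'$ be the result. By Lemma~\ref{lem:pump}, $n$ is $e(|\xi'|)$-periodic. Applying (\ref{eq:phases}) with $j=r$ and $m=N$, and then (\ref{eq:F}), we obtain
\[
e(|\xi'|)\le F_{k_r-1}^{\kappa_{r-1}(N+2)}(N+d)\le F_{k_r}\bigl(4^r\kappa(N+d)\bigr).
\]
This bound does not depend on $n$, and it gives both values of $T$.

Finally, let $n\ge T$, and suppose that one of $n$ and $n+T!$ is in $S$. This number is $T$-periodic, with some $\pi\le T$. Since $\pi$ divides $T!$, the other number is in $S$ too.
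\end{proof}

By Lemma~\ref{lem:tovass}, we can apply this to a protocol, with $N=3d^2\ell$ and $r=d-1$. For the uniform bound we simply take $r=d$.

\begin{theorem}\label{thm:upper}
For every $d\ge4$ there is a constant $c_d$ such that, for every protocol $\Prot$ with $d$ process states and $\ell$ leader states, $S(\Prot)$ has period $T!$ from $T=F_{d-1}(c_d\ell)$ on. In particular, $\theta(\Prot)\le T$, and if $\Prot$ has a cut-off then $T$ is one. For all $d$, the same holds with $T=F_{d+2}(c\,5^d\ell)$, where $c$ is an absolute constant.
\end{theorem}

The decision procedure is now a finite search.

\begin{theorem}\label{thm:cop}
The C.O.P. is \Ack-complete. For protocols with $d\ge4$ process states, it is in $\FF_{d-1}$. The same upper bounds hold for computing $\theta(\Prot)$ and for deciding whether $S(\Prot)=S(\Prot')$.
\end{theorem}

\begin{proof}
Hardness is Proposition~\ref{prop:hard}. Take $T$ from Theorem~\ref{thm:upper}, large enough for both protocols if there are two. For each $n<T+T!$, we decide whether $n$ is successful by exploring a graph with at most $\ell(n+1)^d$ configurations. This determines $S(\Prot)$ completely. There is a cut-off if and only if $[T,T+T!-1]\subseteq S(\Prot)$, and $\theta(\Prot)$ is the least number from which $T!$ is a period. The running time is elementary in $T$ and the size of the input. For $k\ge3$ we have $F_2^t(F_k(x))\le F_k(x+t)$, so it stays within the stated classes.
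\end{proof}

The \emph{single place C.O.P.} of \cite{HS} takes a Petri net, a marking $M_0$ and a place $p_f$. It asks whether $n\cdot p_f$ is reachable from $M_0$ for all large enough $n$.

\begin{corollary}\label{cor:petri}
The single place C.O.P. is \Ack-complete. For nets with $d\ge3$ places, it is in $\FF_d$.
\end{corollary}

\begin{proof}
The C.O.P. reduces to it \cite{HS}, which gives hardness. For the upper bounds, split each transition into a consuming and a producing edge, to obtain a VASS with $d$ counters. Apply Proposition~\ref{prop:main} with $r=d$, $a=M_0$, $a'=b=0$ and $b'=p_f$. Here $N$ is at most exponential in the size of the input. It suffices to test, for each $n\in[T,T+T!-1]$, whether there is a witnessing run of length at most $Tn$.
\end{proof}

\section{Optimality of the bound}

We describe unit VASS by programs. The instructions are increments $\inc{x}$, decrements $\dec{x}$, which block when $x=0$, nondeterministic choices, and $\lp{\cdots}$, which repeats its body any number of times. The number of states is linear in the length of the program.

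\subsection{Protocols with a large threshold}

The following programs are a version of the weak computers of \cite{MM}. The program $W_j$ uses the counters $x,y_1,\dots,y_j$.
\begin{align*}
W_1:&\quad \lp{\dec{x};\ \inc{y_1}};\ \ \lp{\dec{y_1};\ \inc{x};\ \inc{x}}\\
W_{j+1}:&\quad \lp{\dec{x};\ \inc{y_{j+1}}};\ \ \inc{x};\ \ \lp{\dec{y_{j+1}};\ W_j}
\end{align*}

\begin{lemma}\label{lem:weak}
Suppose that $x+y_1+\dots+y_j=s$ when $W_j$ starts. Then this sum never exceeds $F_j(s)$ during $W_j$. If all the $y_i$ start at $0$, then some run of $W_j$ ends with $x=F_j(s)$ and all the $y_i$ at $0$.
\end{lemma}

\begin{proof}
For the second statement, repeat every loop as often as possible. We prove the first by induction. In $W_1$, the second loop has at most $s$ iterations, and each adds $1$ to the sum.

In $W_{j+1}$, let $t\le s$ be the value of $y_{j+1}$ after the first loop. After the increment, the other counters sum to $s-t+1\le F_j^{s-t}(1)$. During the $i$-th iteration of the second loop, where $i\le t$, they therefore sum to at most $F_j^{s-t+i}(1)$, while $y_{j+1}=t-i$. As $F_j(y)\ge y+1$ for $y\ge1$, the total is at most $F_j^s(1)=F_{j+1}(s)$.
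\end{proof}

Let $U_{k,m}$ be the program consisting of $\inc{x}$ followed by $m$ copies of $W_{k-1}$. It has $k$ counters and $O(km)$ states. By Lemma~\ref{lem:weak}, its peak is $F_{k-1}^m(1)=F_k(m)$, and it has a run that ends with $x=F_k(m)$ and all other counters at $0$. The second part of Lemma~\ref{lem:toprot}, with $k=d-1$, now matches Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
For all $d\ge4$ and $m\ge1$, there is a protocol with $d$ process states and $O(dm)$ leader states whose set of successful numbers is $[1,F_{d-1}(m)]$. Hence, for fixed $d\ge4$, the largest threshold of a protocol with $\ell$ leader states is $F_{d-1}(\Theta(\ell))$.
\end{theorem}

\subsection{Complete problems at each level}

We now show that the level $d-1$ is also optimal for the last two tasks of Theorem~\ref{thm:cop}. We reduce from the following problem, for fixed $k\ge3$.
\begin{itemize}
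\item \textbf{Input:} A number $m\ge1$ in unary, and a deterministic two-counter machine $M$ that, started with empty counters, halts within $F_k(m)$ steps;
\item \textbf{Output:} Does $M$ accept?
\end{itemize}
This problem is $\FF_k$-hard, since two-counter machines simulate Turing machines with an elementary overhead \cite{Sch}. We may assume that $M$ empties its counters before it accepts.

Let $k\ge5$, and rename $y_1,y_2,y_3,y_4$ as $b,u,v,z$. The counters $u$ and $v$ will hold those of $M$. An increment of $u$ is simulated by $\dec{x};\inc{u}$, and a decrement by $\dec{u};\inc{x}$. A zero test on $u$ is simulated by the following program $Z_u$, adapted from \cite{CLLLM,Las}:
\begin{align*}
&\dec{b};\ \inc{z};\\
&\lp{\dec{v};\ \inc{u};\ \inc{z}};\ \ \lp{\dec{x};\ \inc{v};\ \inc{z}};\\
&\lp{\dec{v};\ \inc{x};\ \inc{z}};\ \ \lp{\dec{u};\ \inc{v};\ \inc{z}}.
\end{align*}
The operations on $v$ are symmetric. All these programs preserve $\gamma=x+u+v$.

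\begin{lemma}\label{lem:test}
A run of $Z_u$ increases the sum of all counters by at most $2\gamma$. If it increases the sum by exactly $2\gamma$, then $u=0$ initially and the values of $x,u,v$ are restored. Such a run exists whenever $u=0$ and $b\ge1$.
\end{lemma}

\begin{proof}
The increase is the total number of loop iterations. The first two loops have at most $v+x=\gamma-u$ iterations, where the values are the initial ones. The last two have at most $v+u\le\gamma$ iterations, where the values are those after the second loop. So a total of $2\gamma$ is reached exactly when $u=0$ initially and all four loops are exhausted. In that case $(u,v,x)$ goes from $(0,v_0,x_0)$ to $(v_0,x_0,0)$ and back.
\end{proof}

\begin{theorem}\label{thm:complete}
For every $d\ge6$, the following problems on protocols with $d$ process states are $\FF_{d-1}$-complete: deciding whether $\theta(\Prot)$ is even, and deciding whether $S(\Prot)=S(\Prot')$.
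\end{theorem}

\begin{proof}
Membership is part of Theorem~\ref{thm:cop}. For hardness, let $k=d-1$, let $(m,M)$ be an instance as above, and put $A=F_k(m)$. Consider the program that begins with
\[
U_{k,m};\quad W_1;\quad \lp{\dec{x};\ \inc{b}}
\]
and then chooses between two branches. The first branch is $\lp{Z_u}$. The second simulates $M$ and, if the accepting state is reached, ends with $\lp{Z_u};\ \inc{z}$.

The counters sum to at most $A$ during $U_{k,m}$. The extra copy of $W_1$ adds at most $x+y_1$ to the sum, which is thus at most $2A$ afterwards. It can equal $2A$ only if every unit went through the second loop of $W_1$. In that case $x=2A$ and all other counters are $0$.

Let $\beta$ be the value of $b$ when the branch is chosen, so that $\beta+\gamma\le2A$. At most $\beta$ tests follow. By Lemma~\ref{lem:test}, up to the last increment of the second branch, the sum of all counters is at most
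\[
2A+2\beta\gamma\le 2A+2A^2=:R.
\]
The first branch attains $R$, by taking $\beta=\gamma=A$. So the peak is $R$ or $R+1$.

Suppose that the peak is $R+1$. Then the second branch reaches its last increment with sum $R$, and all the inequalities above are equalities. The simulation therefore starts with $u=v=0$, and every test adds $2\gamma$. By Lemma~\ref{lem:test} the simulation is faithful, so $M$ accepts.

Conversely, suppose that $M$ accepts. It does so within $A$ steps, so it makes at most $A$ zero tests and its counters sum to at most $A$. We can simulate it with $\beta=\gamma=A$, spend what is left of $b$ in the final loop, and reach the sum $R+1$.

By Lemma~\ref{lem:toprot}, we obtain a protocol $\Prot_M$ with $d$ process states such that $S(\Prot_M)=[1,R+1]$ if $M$ accepts, and $S(\Prot_M)=[1,R]$ otherwise. As $R$ is even, $\theta(\Prot_M)$ is even if and only if $M$ accepts. For the second problem, compare $\Prot_M$ with the protocol built from the same $m$ and a machine that accepts at once.
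\end{proof}

\section{Symmetric protocols without a leader}

A protocol is \emph{symmetric} if $(q,!a,q')$ is an edge exactly when $(q,?a,q')$ is; we then write $(q,a,q')$. It has \emph{no leader} if $Q_L$ is a single state without edges. As in \cite{HS}, we assume here that every process state lies on a path from $q_i$ to $q_f$. Let $[q]$ be the unit vector of $q$ over the field $\mathbb{F}_2$. The even-odd abstraction of Horn and Sangnier gives the following criterion.

\begin{proposition}[\cite{HS}]\label{prop:evenodd}
Such a protocol has a cut-off if and only if $[q_i]+[q_f]$ lies in the span of the vectors $[q_1]+[q_1']+[q_2]+[q_2']$, where $(q_1,a,q_1')$ and $(q_2,a,q_2')$ are edges with the same letter.
\end{proposition}

Deciding whether a vector lies in the span of given vectors over $\mathbb{F}_2$ is $\ParL$-complete under logarithmic-space reductions \cite{BDHM}. We show that the special form of the generators does not make this easier.

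\begin{theorem}\label{thm:parity}
For symmetric protocols without a leader in which every process state lies on a path from $q_i$ to $q_f$, the C.O.P. is $\ParL$-complete.
\end{theorem}

\begin{proof}
Membership follows from Proposition~\ref{prop:evenodd}. For hardness, let $v_1,\dots,v_m,t\in\mathbb{F}_2^s$. The process states are vectors of $\mathbb{F}_2^s$: the zero vector, the unit vectors $e_1,\dots,e_s$, the given vectors, and all their truncations. A truncation keeps an initial segment of the coordinates and sets the others to $0$. We put $q_i=0$ and $q_f=t$, and use three kinds of letters.
\begin{enumerate}
\item For each nonzero state $x$, whose last nonzero coordinate is $j$, one letter labels an edge from $0$ to $x+e_j$ and an edge from $e_j$ to $x$. It contributes the generator $[0]+[x+e_j]+[e_j]+[x]$.
\item For each $j$, one letter labels an edge from $0$ to $v_j$ and a loop on $0$. It contributes $[0]+[v_j]$.
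\item For each ordered pair of states, one letter labels a single edge between them. These edges make the graph strongly connected, and contribute only the zero vector.
\end{enumerate}
The protocol can be built in logarithmic space.

The linear map $[x]\mapsto x$ sends the generators of the first kind to $0$, those of the second kind to the $v_j$, and $[q_i]+[q_f]$ to $t$. So if there is a cut-off, then $t$ is in the span of the $v_j$.

Conversely, modulo the generators of the first kind, we have $[0]+[x]\equiv\sum_j x(j)([0]+[e_j])$ for every state $x$. This follows by induction on the number of nonzero coordinates of $x$. The right-hand side is linear in $x$. Hence, if $t$ is a sum of some of the $v_j$, then $[0]+[t]$ is congruent to the sum of the corresponding generators $[0]+[v_j]$, and there is a cut-off.
\end{proof}

\section{Conclusion}

The C.O.P. is \Ack-complete. For protocols with $d\ge4$ process states, the network size from which the behavior is periodic is $F_{d-1}(\Theta(\ell))$ in the worst case. For $d\ge6$, computing this size is complete for $\FF_{d-1}$.

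For fixed $d\ge11$, we place the C.O.P. itself only between the levels $\lfloor(d-3)/2\rfloor$ and $d-1$. The protocols of Theorem~\ref{thm:lower} have finitely many successful numbers, so they do not show that a least cut-off can be as large as the worst threshold. They do show that an algorithm at a lower level cannot list the non-periodic part of $S(\Prot)$. By Lemma~\ref{lem:toprot}, an upper bound near $d/2$ would give the same bound for VASS reachability, where the corresponding gap is also open.

\end{document}
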